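\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gs}{\overline{\Gamma}}
\newcommand{\Gi}{\underline{\Gamma}}
\newcommand{\GsL}{\overline{\Gamma}_{\mathcal L}}
\newcommand{\GiL}{\underline{\Gamma}_{\mathcal L}}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\title{Sharp edit distance estimates for codings of irrational rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Best and Peres computed the edit-distance exponents of an irrational rotation $x\mapsto x+\alpha$ coded by $[0,\beta)$, for almost every $\beta$. We determine the edit diameter of the codings of length $N$ up to an absolute constant factor, for every $\alpha$, every $\beta$ and every large $N$. The estimate extends to all finite partitions into intervals, and it yields formulas for the upper and lower exponents, both of the diameter and of typical orbit pairs, with no exceptional parameters. This settles, for circle rotations coded by intervals, the question of Best and Peres about a variational principle: the two upper exponents agree for every $\beta$ if and only if the irrationality exponent of $\alpha$ is at most $5$.

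We also treat every Diophantine rotation of $\T^d$. For almost every box, the upper and lower exponents of the diameter are $\omega/(\omega+1)$ and $\hat\omega/(\hat\omega+1)$, where $\omega$ and $\hat\omega$ are the ordinary and uniform exponents of the linear form $k\mapsto k\cdot\alpha$.
\end{abstract}

\section{Introduction}

Levenshtein's edit distance \cite{lev} reached ergodic theory through the work of Feldman \cite{feldman} and Katok \cite{katok} on Kakutani equivalence. In that theory all irrational rotations look alike, since two orbit codings of length $N$ can be matched with $o(N)$ edits. Best and Peres \cite{BP} recently showed that the size of this $o(N)$ reflects the arithmetic of the rotation, and they found its growth exponents for almost every coding interval. Here we find its order of magnitude for every interval.

The \textbf{edit distance} of two words of length $N$ is $N$ minus the length of a longest common subsequence. Let $\alpha$ be irrational and let $\T=\R/\Z$. A \textbf{coding function} is a right-continuous step function $f$ from $\T$ to a finite alphabet, with jumps at $\beta_1,\dots,\beta_\nu$, which is not invariant under any nontrivial rotation. The main example is $f=\mathbf 1_{[0,\beta)}$. The last condition loses nothing: every nonconstant right-continuous step function has the form $x\mapsto f(hx)$ with $f$ a coding function and $h\in\N$, and one then replaces $\alpha$ by $h\alpha$.

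Let $d_N(x,y)$ be the edit distance between $(f(x+n\alpha))_{0\le n<N}$ and $(f(y+n\alpha))_{0\le n<N}$, and let $D_N=\max_{x,y}d_N(x,y)$. Following \cite{BP}, we write $\Gs$ and $\Gi$ for the limsup and liminf of $\log D_N/\log N$. The limsup and liminf of $\log d_N(x,y)/\log N$ are Lebesgue-a.e.\ constant by ergodicity, and their values are denoted $\GsL$ and $\GiL$.

Let $p_m/q_m$ be the convergents of $\alpha$, and put $\rho=\limsup_m\log q_{m+1}/\log q_m$, so that $\rho+1$ is the irrationality exponent. The main theorem of \cite{BP} states that, for $f=\mathbf 1_{[0,\beta)}$ and almost every $\beta$,
\begin{equation}\label{BP}
\Gs=\GsL=\frac{\rho}{\rho+1},\qquad \Gi=\frac12,\qquad \GiL=\min\Bigl\{\frac12,\frac1\rho\Bigr\}.
\end{equation}
Their second theorem shows that no $\beta$ is exceptional if $\rho$ is at most the golden mean $\varphi$, that exceptions exist if $\rho>2$, and that both behaviors occur in between.

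Our main result shows that one extra number per convergent determines the diameter. With $\|\cdot\|$ the distance to the nearest integer, put
\begin{equation}\label{kappa}
\begin{gathered}
q_m^*=\min\{q_{m-1},\,q_m-q_{m-1}\},\qquad r_m=\max_{i,j}\|q_m(\beta_i-\beta_j)\|,\\
\kappa_m=\min\Bigl\{\frac{q_{m+1}}{q_m},\ q_m^*+r_m\frac{q_{m+1}}{q_m}\Bigr\}.
\end{gathered}
\end{equation}
For $f=\mathbf 1_{[0,\beta)}$ we have $r_m=\|q_m\beta\|$.

\begin{introtheorem}\label{thm:main}
Let $f$ be a coding function with $\nu$ jumps and let $\alpha$ be irrational. If $q_m$ is large enough in terms of $f$ and $q_m^2\le N\le q_{m+1}^2$, then $C^{-1}\Phi(N)\le D_N\le C\Phi(N)$, where $C$ depends only on $\nu$ and
\[
\Phi(N)=\min\Bigl\{q_{m+1},\ \frac N{q_m},\ \max\Bigl\{q_m,\ \kappa_m,\ \frac{\kappa_mN}{q_{m+1}}\Bigr\}\Bigr\}.
\]
\end{introtheorem}

To state the resulting exponents, put
\[
K_m=\max\{q_m,\kappa_m\},\qquad N_m^-=\frac{K_mq_{m+1}}{\kappa_m},\qquad N_m^+=\frac{q_{m+1}^2}{\kappa_m}.
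\]

\begin{introtheorem}\label{thm:exp}
For every irrational $\alpha$ and every coding function,
\begin{align*}
\Gs&=\limsup_{m\to\infty}\max\Bigl\{\frac{\log K_m}{\log(q_mK_m)},\frac{\log q_{m+1}}{\log N_m^+}\Bigr\},&
\GsL&=\limsup_{m\to\infty}\frac{\log q_{m+1}}{\log N_m^+},\\
\Gi&=\liminf_{m\to\infty}\min\Bigl\{\frac12,\frac{\log K_m}{\log N_m^-}\Bigr\},&
\GiL&=\liminf_{m\to\infty}\frac{\log q_m}{\log N_m^-}=\min\Bigl\{\Gi,\frac1\rho\Bigr\}.
\end{align*}
\end{introtheorem}

Best and Peres \cite[Section 13]{BP} ask when the \textbf{variational principle} $\Gs=\GsL$ holds. They prove it for every $\beta$ when $\rho\le\varphi$, and it holds in every example for which they compute both sides. The true threshold is $4$.

\begin{introtheorem}\label{thm:var}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\rho\le4$, then $\Gs=\GsL$ for every coding function.
\item For every $\alpha$ with $4<\rho\le\infty$, there are uncountably many $\beta$ for which $f=\mathbf 1_{[0,\beta)}$ satisfies
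\[
\GsL=\frac23<\frac{\rho}{\rho+2}=\Gs,
\]
where $\rho/(\rho+2)$ means $1$ if $\rho=\infty$.
\end{enumerate}
\end{introtheorem}

We can also say exactly which rotations have exceptional intervals.

\begin{introcorollary}\label{cor:exc}
The formulas \eqref{BP} hold for every $\beta\in(0,1)$ if and only if $q_{m+1}\le q_m^{1+o(1)}q_m^*$. Otherwise $\Gi<1/2$ for a dense $G_\delta$ set of $\beta$.
\end{introcorollary}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item Almost every $\beta$ satisfies $\|q_m\beta\|\ge m^{-2}$ for large $m$. Theorem~\ref{thm:exp} then reduces to \eqref{BP}; see Section~\ref{sec:thresholds}.
\item For Sturmian words, where $\beta=1-\alpha$, the number $\kappa_m$ is within a factor $2$ of $\min\{q_{m+1}/q_m,q_m^*\}$. So Theorem~\ref{thm:main} gives the order of the edit diameter of every Sturmian language.
\item It is shown in \cite[Proposition 6.2]{BP} that $D_N$ has order $\sqrt N$ when $\alpha$ is badly approximable. The converse follows from Theorem~\ref{thm:main}: the ratio $\Phi(N)^2/N$ equals $\kappa_m$ at $N_m^+$ and $K_m\kappa_m/q_{m+1}$ at $N_m^-$.
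\end{enumerate}

\subsection{Rotations of higher-dimensional tori}

Let $d\ge2$, let $1,\alpha_1,\dots,\alpha_d$ be linearly independent over $\Q$, and code the rotation of $\T^d$ by $\alpha$ using the indicator $f$ of $\prod_i[0,\beta_i)$. The quantities $d_N$, $D_N$ and the four exponents are defined as before. With $|\cdot|$ the maximum norm on $\Z^d$, put
\[
\Pi(H)=\max_{0<|k|\le H}\frac1{\|k\cdot\alpha\|},\qquad \Psi(N)=\min_{H\in\N}\Bigl(\Pi(H)+\frac NH\Bigr).
\]
The \textbf{ordinary exponent} $\omega$ and the \textbf{uniform exponent} $\hat\omega$ are the limsup and liminf of $\log\Pi(H)/\log H$. Dirichlet's theorem gives $d\le\hat\omega\le\omega$. In dimension one they would be $\rho$ and $1$, so the next theorem is the counterpart of \eqref{BP}.

\begin{introtheorem}\label{thm:tori}
Suppose $\omega<\infty$. For almost every $\beta\in(0,1)^d$ we have $D_N=N^{o(1)}\Psi(N)$ and
\[
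\Gs=\GsL=\frac{\omega}{\omega+1},\qquad \Gi=\frac{\hat\omega}{\hat\omega+1}.
\]
If $\omega<\hat\omega+1$, then also $\GiL=\hat\omega/(\hat\omega+1)$.
\end{introtheorem}

Exact values were known for rotations of low discrepancy, where all four exponents equal $d/(d+1)$ for every $\beta$ \cite[Theorem 4]{BP}. Best and Peres ask for the exponents of an arbitrary non-singular vector. Such vectors have $\hat\omega=d$ by transference \cite[Chapter V]{cassels}, and Theorem~\ref{thm:tori} gives at least three of the four exponents for almost every box whenever $\omega<\infty$.

\subsection{Related work}

Several tools come from \cite{BP}. Our upper bounds adapt their two matching methods, \emph{approach and follow} and \emph{round and synchronize}. Our lower bounds use their clean intervals, and the two claims in Proposition~\ref{prop:lower} refine the ideas of their Lemmas 7.4 and 9.2. The additional ingredient on the circle is that a clean block determines its shift exactly modulo $q_m$.

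On tori, the role of $\omega$ and $\hat\omega$ in the density of orbits is familiar from Bugeaud and Laurent \cite{BL}. The identity for fractional parts used in Section~\ref{sec:tori} is the one behind Hecke's bounded remainder intervals \cite{hecke}.

\section{Organization and heuristics}

\subsection{Organization}

Section~\ref{sec:background} fixes notation. The two halves of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Theorem~\ref{thm:exp} is proved in Section~\ref{sec:exp}, and Theorem~\ref{thm:var} and Corollary~\ref{cor:exc} in Section~\ref{sec:thresholds}. Section~\ref{sec:tori} treats tori, and Section~\ref{sec:open} lists the cases that we leave open.

\subsection{Heuristics}

\textbf{The cost of one turn.} Write $q=q_m$ and $Q=q_{m+1}$, and suppose $Q$ is much larger than $q$. A coding is locally $q$-periodic. Its pattern is governed by the phase $q(x+n\alpha)\bmod1$, which makes one turn in about $Q$ steps. To match two codings whose phases are far apart, one can pay a bounded amount in each period, which is $Q/q$ per turn. Alternatively, one can realign the words whenever a pattern is replaced by a shifted copy, at cost $q_m^*$. During a fraction $r_m$ of the turn the two patterns are not shifts of one another, and this adds $r_mQ/q$. The cheaper option costs $\kappa_m$.

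\medskip\noindent\textbf{The threshold $4$.} Let $Q=q^\rho$ with $\rho>2$, and let $r_m=q/\sqrt Q$. One pattern is then rare, but lasts for $q\sqrt Q$ steps. An orbit that starts in it reaches distance $\sqrt Q$ from the others in that time, which gives the exponent $\rho/(\rho+2)$. A typical orbit waits about $Q$ steps to see this pattern, and its exponent peaks at $2/3$, when $N=Q^{3/2}$. The first exponent is the larger one exactly when $\rho>4$.

\section{Background material}\label{sec:background}

Through Section~\ref{sec:thresholds}, the constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $\nu$, and $q_m$ is large in terms of $f$. We translate $f$ so that $\beta_1=0$. We write $Q=q_{m+1}$ and drop the index $m$ from $p_m,q_m,q_m^*,r_m,\kappa_m,K_m,N_m^\pm$. Probabilities refer to independent uniform points $x,y$.

\subsection{Continued fractions and phases}

Put $\eta=q\alpha-p$ and $T=1/|\eta|$. Recall that $Q<T<2Q$, that $pq_{m-1}\equiv\pm1\pmod q$, and that $q_m$ grows at least exponentially \cite{khintchine}. In particular,
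\begin{equation}\label{qstar}
q^*=\min\{|h|:hp\equiv1\!\!\pmod q\}.
\end{equation}

\begin{lemma}\label{lem:spacing}
The points $z+n\alpha$, $0\le n<q$, meet every half-open arc of length $2/q$. An arc of length $\ell$ contains at most $q\ell+2$ of them.
\end{lemma}
\begin{proof}
We have $n\alpha=np/q+n\eta/q$, and the errors $n\eta/q$ have a common sign and modulus less than $1/q$. So there is a partition of $\T$ into $q$ equal half-open arcs with one point in each.
\end{proof}

For $u\in\R$, define the $q$-periodic word $w_u(n)=f((u+np)/q)$. After lifting $x$ to $\R$, call $u_n=qx+n\eta$ the \textbf{phase} of $x$ at time $n$. Then
\[
f(x+n\alpha)=w_{u_n}(n).
\]
The points of $\bigcup_i(q\beta_i+\Z)$ are \textbf{critical}. They include the integers and lie within $r$ of $\Z$. They cut $\R$ into intervals $[c,c')$, which we call \textbf{cells}. The word $w_u$ depends only on the cell of $u$, and $w_{u+1}(n)=w_u(n+h)$ if $hp\equiv1\pmod q$.

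If $r>0$, then two critical points are at distance $r$ modulo $1$, and each of the two arcs between them contains at most $\nu$ cells. Therefore
\begin{equation}\label{twocells}
[0,1)\text{ contains two different cells of length at least }r/\nu.
\end{equation}

\subsection{Edit distance}

We use the following elementary facts; see \cite[Section 3.3]{BP}. Edit distance is a metric, is at most Hamming distance, and is subadditive under concatenation. The function $N\mapsto d_N(x,y)$ is nondecreasing. Two factors of equal length of one sequence, whose starting points differ by $s$, are at distance at most $|s|$.

Consider two words of length $N$ at distance $\Delta$, and fix a longest common subsequence. For $0\le n\le N$, define the \textbf{shift} $s(n)$ by letting $n+s(n)$ be the partner of the first matched position $\ge n$ of the first word, or $N$ if there is none. An interval of positions is \textbf{clean} if all of them are matched and have the same shift. A \textbf{$q$-block} is an interval of $q$ positions.

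\begin{lemma}[{cf.\ \cite[Lemma 5.4]{BP}}]\label{lem:clean}
Every matched $n$ has $|s(n)|\le\Delta$, and $\sum_n|s(n+1)-s(n)|\le2\Delta$. In a family of disjoint intervals, at most $2\Delta$ are not clean.
\end{lemma}
\begin{proof}
Each word has $\Delta$ unmatched letters. For matched $n$, the shift is the difference between the numbers of unmatched letters preceding the two partners. The increment $|s(n+1)-s(n)|$ is $1$ if $n$ is unmatched, and otherwise it counts the unmatched letters immediately following the partner of $n$. An interval that is not clean either contains an unmatched letter or has partners that enclose one. Disjoint intervals yield different letters.
\end{proof}

\section{Upper bounds on the diameter}\label{sec:upper}

The next lemma extends \cite[Lemmas 4.2 and 10.1]{BP} to coding functions and replaces $q_{m-1}$ by $q^*$.

\begin{lemma}\label{lem:upper}
For all $N$, we have $D_N\lesssim q+N/q$ and $D_N\lesssim q+(1+N/Q)(q^*+rQ/q)$.
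\end{lemma}
\begin{proof}
By Lemma~\ref{lem:spacing}, there is $0\le s<q$ with $\|x+s\alpha-y\|\le2/q$. The codings of $x+s\alpha$ and $y$ differ only when $y+n\alpha$ is within $2/q$ of a jump. This happens at most $6\nu$ times in each $q$-block, which proves the first bound.

For the second, let $\tilde f(z)=f((\lfloor qz\rfloor+\frac12)/q)$. Each jump is within $r/q$ of $q^{-1}\Z$, so $f=\tilde f$ outside $\nu$ arcs of length at most $r/q$. By Lemma~\ref{lem:spacing} at index $m+1$, replacing $f$ by $\tilde f$ changes at most $\nu\lceil N/Q\rceil(rQ/q+2)$ letters of a coding. Take $h$ attaining the minimum in \eqref{qstar}. Then
\[
\tilde f(x+n\alpha)=w_{1/2}(n+h\lfloor u_n\rfloor).
\]
The integer $\lfloor u_n\rfloor$ changes at most $1+N/Q$ times, each time by $1$. Undo these changes one at a time, starting with the last. Each step shifts a suffix by $h$ along $w_{1/2}$ and costs at most $q^*$. The result is a factor of $w_{1/2}$, and any two such factors are at distance at most $q$.
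\end{proof}

Together the two bounds give $D_N\lesssim q+(1+N/Q)\kappa$. For $q^2\le N\le Q^2$, the first bound at indices $m$ and $m+1$ gives $D_N\lesssim\min\{N/q,Q\}$. Hence $D_N\lesssim\Phi(N)$.

\section{Lower bounds that hold for every coding function}\label{sec:lower}

\subsection{What a clean block determines}

\begin{lemma}\label{lem:resolve}
There is $\eps_0=\eps_0(f)>0$ with the following property. Suppose $Z\subset\T$ meets every half-open arc of length $\eps\le\eps_0$, that $|\theta|\le1/2$, and that $f(z)=f(z+\theta)$ for all $z\in Z$. Then $|\theta|<\eps$. Moreover, for each $i$, the set $Z$ misses $[\beta_i-\theta,\beta_i)$ if $\theta>0$, and misses $[\beta_i,\beta_i-\theta)$ if $\theta<0$.
\end{lemma}
\begin{proof}
The set $\{z:f(z)\ne f(z+\theta)\}$ is a union of at most $2\nu$ half-open arcs that miss $Z$, so its measure is at most $2\nu\eps$. This measure is continuous in $\theta\in\T$ and vanishes only at $0$. For small $\eps_0$ it follows that $|\theta|$ is less than the smallest gap between jumps. The set then contains the arcs in the statement, and both conclusions follow.
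\end{proof}

\begin{lemma}\label{lem:rigid}
If $w_u(n)=w_v(n+s)$ for $q$ consecutive values of $n$, then $v-j$ lies in the cell of $u$ for some integer $j\equiv-sp\pmod q$.
\end{lemma}
\begin{proof}
Choose $j\equiv-sp\pmod q$ so that $\theta=(v-j-u)/q$ has modulus at most $1/2$. The hypothesis says that $f(z)=f(z+\theta)$ on $Z=(u+\Z)/q$. By the last part of Lemma~\ref{lem:resolve}, no critical point lies in $(\min\{u,v-j\},\max\{u,v-j\}]$.
\end{proof}

\begin{lemma}\label{lem:easy}
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $L\ge0$, we have $\mathbb P(d_{q^2}(x,y)\le L)\le4(2L+1)/q$. In particular, $D_N\gtrsim q$ for $N\ge q^2$.
\item For all $N$, we have $D_N\gtrsim\min\{N,rQ\}/q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume $L<q/2$. If $d_{q^2}(x,y)\le L$, then some $q$-block is clean, with a shift $|s|\le L$. Lemmas~\ref{lem:spacing} and~\ref{lem:resolve} give $\|y+s\alpha-x\|<2/q$. Now take a union bound over $s$.

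(b) We may assume $r>0$. Choose $x,y$ whose initial phases are the midpoints of the cells in \eqref{twocells}. Both phases stay in their cells before time $N'=\min\{N,\lfloor rQ/(2\nu)\rfloor\}$. By Lemma~\ref{lem:rigid}, a matching of these prefixes has no clean $q$-block. Thus $2D_N\ge\lfloor N'/q\rfloor$. Since also $D_N\ge1$, the claim follows.
\end{proof}

\subsection{The cost of a turn}

The next proposition shows that no matching improves on the two options described in the heuristics.

\begin{proposition}\label{prop:lower}
Let $N\ge8Q$ and $t=\|q(y-x)\|$. If $tQ\ge640\nu^2q$, then
\[
d_N(x,y)\gtrsim t\min\{Q,\kappa N/Q\}.
\]
\end{proposition}
\begin{proof}
Put $\Delta=d_N(x,y)$. We may assume $\Delta\le tT/10$, and we must show $\Delta\gtrsim t\kappa N/Q$. Exchanging $x$ and $y$ if needed, write $q(y-x)=j_0+t$ with $j_0\in\Z$. If a position of phase $u$ is matched with shift $s$ to a position of phase $v$, then
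\begin{equation}\label{drift}
v-j_0-u=t+s\eta\in[0.9t,1.1t].
\end{equation}
Call an integer $i$ \textbf{full} if $[i,i+1]$ lies between the phases of $x$ at times $0$ and $N-1$. Since $N>4T$, there are at least $N/(4T)$ full integers. Let $J\subset[0,1)$ be an interval with $|J|T\ge4q$. For full $i$, the times at which the phase of $x$ lies in $J+i$ contain at least $|J|T/(2q)$ disjoint $q$-blocks. Fix such a family and call its members $(J,i)$-blocks.

\medskip\noindent\textbf{Claim 1.} If $a=\min\{r,t\}$ satisfies $aT\ge64\nu^2q$, then $\Delta\gtrsim aN/q$.

\smallskip
By \eqref{twocells}, there is a cell $E=[c-\ell,c)\subset[0,1)$ with $r/\nu\le\ell\le1/2$. Let
\[
J=\{u\in E:\ u+0.9t\ge c,\ \ u+1.1t<c-\ell+1\}.
\]
If $\ell+1.1t\le1$, then $|J|=\min\{\ell,0.9t\}$. Otherwise $\ell,t>0.45$, and $|J|\ge0.4-0.05$. In both cases $|J|\ge a/(2\nu)$. The total number of $(J,i)$-blocks is therefore at least $aN/(16\nu q)\ge4\nu N/T$.

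Suppose one of them is clean. By \eqref{drift}, the phases of its partner block lie outside $E+\Z$. By Lemma~\ref{lem:rigid}, these phases cannot all lie in one cell, so the phase of $y$ crosses a critical point within the partner block. Partner blocks are disjoint, and there are at most $2\nu N/T$ crossings in all. Thus at least half of the blocks are not clean, and Lemma~\ref{lem:clean} proves the claim.

\medskip\noindent\textbf{Claim 2.} If $r\le t/10$, then $\Delta\gtrsim(N/Q)\min\{tQ/q,q^*\}$.

\smallskip
The interval $(r,1-r)$ lies in a single cell and contains
\[
J_0=[0.2t,0.3t]\qquad\text{and}\qquad J_1=[1-0.5t,1-0.4t].
\]
By \eqref{drift}, the partner of a clean $(J_0,i)$-block has phases in $i+j_0+[1.1t,1.4t]$. The partner of a clean $(J_1,i)$-block has phases in $i+j_0+1+[0.4t,0.7t]$. Both bracketed intervals lie in $(r,1-r)$. By Lemma~\ref{lem:rigid}, the respective shifts $s_0,s_1$ satisfy
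\[
s_0p\equiv-j_0,\qquad s_1p\equiv-j_0-1\pmod q.
\]
Hence $|s_0-s_1|\ge q^*$ by \eqref{qstar}. So, for each full $i$, either at least $tT/(20q)$ of its blocks are not clean, or the shift varies by at least $q^*$ while the phase of $x$ is in $(i,i+1)$. Summing over $i$ and using Lemma~\ref{lem:clean} gives
\[
4\Delta\ge\frac N{4T}\min\Bigl\{\frac{tT}{20q},q^*\Bigr\}.
\]

\medskip\noindent\textbf{Adding the bounds.} If $r>t/10$, Claim 1 gives $\Delta\gtrsim tN/q\ge t\kappa N/Q$. Suppose $r\le t/10$. Claim 2 gives $\Delta\gtrsim N/Q$. This implies $\Delta\gtrsim rN/q$ when $rT<64\nu^2q$, and Claim 1 gives the same bound otherwise. Therefore
\[
\Delta\gtrsim\frac NQ\Bigl(\min\Bigl\{\frac{tQ}q,q^*\Bigr\}+\frac{rQ}q\Bigr)\ge\frac{t\kappa N}Q.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The upper bound was proved in Section~\ref{sec:upper}. Let $q^2\le N\le Q^2$. We bound $D_N$ below by a constant times each term on the right of
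\[
\Phi(N)\le\max\bigl\{q,\ \min\{N/q,\kappa\},\ \min\{Q,\kappa N/Q\}\bigr\}.
\]
Lemma~\ref{lem:easy} handles the first two terms, since $\min\{N/q,\kappa\}\le q+\min\{N,rQ\}/q$. It also handles the third if $Q<1280\nu^2q$. Otherwise, apply Proposition~\ref{prop:lower} with $y-x=1/(2q)$. This handles $N\ge8Q$ and shows that $D_{8Q}\gtrsim\kappa$. For $N<8Q$, subadditivity gives $D_{8Q}\le16(Q/N)D_N$, so $D_N\gtrsim\kappa N/Q$. \qed

\section{The four exponents}\label{sec:exp}

In this section we prove Theorem~\ref{thm:exp}.

\subsection{Diameter exponents}

Since $1\le\kappa\le Q/q$, we have $q^2\le qK\le N^-\le N^+\le Q^2$. On the four intervals between these points, $\Phi(N)$ equals, in order,
\[
N/q,\qquad K,\qquad \kappa N/Q,\qquad Q.
\]
Thus $\phi(N)=\log\Phi(N)/\log N$ increases on the first and third intervals, decreases on the other two, and equals $1/2$ at $q^2$ and $Q^2$. The formulas for $\Gs$ and $\Gi$ follow from Theorem~\ref{thm:main}.

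If $\kappa\le q$, then $K=q$ and $N^-\ge\max\{q^2,Q\}$. If $\kappa>q$, then $N^-=Q>q^2$. In both cases,
\begin{equation}\label{three}
\frac{\log q}{\log N^-}=\min\Bigl\{\frac12,\frac{\log K}{\log N^-},\frac{\log q}{\log Q}\Bigr\}.
\end{equation}
So the two expressions given for $\GiL$ agree.

\subsection{Lower bounds for typical orbits}

By Lemma~\ref{lem:easy}(a) and Borel--Cantelli, almost every pair satisfies $d_{q^2}(x,y)\ge q/m^2$ and $\|q(y-x)\|\ge m^{-2}$ for all large $m$. For such a pair,
\begin{equation}\label{typical}
d_N(x,y)\gtrsim m^{-4}\Phi(N)\qquad\text{whenever }\max\{q^2,8Q\}\le N\le Q^2.
\end{equation}
Indeed, in this range $\Phi(N)\le\max\{q,\min\{Q,\kappa N/Q\}\}$. Either Proposition~\ref{prop:lower} applies, or $\Phi(N)\le Q\lesssim m^2q$.

Powers of $m$ do not affect the exponents, because $m=O(\log q)$. Taking $N=\lfloor N^+\rfloor\ge qQ$ in \eqref{typical} gives the lower bound on $\GsL$. For $\GiL$, use $d_N(x,y)\ge q/m^2$ when $q^2\le N\le8N^-$. When $8N^-<N\le Q^2$, use \eqref{typical}, the inequality $\phi(N)\ge\min\{1/2,\phi(N^-)\}$, and \eqref{three}.

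\subsection{Upper bounds for typical orbits}

Suppose that before time $N$ the phase of $x$ stays in one cell and the phase of $y$ stays in an integer translate of that cell. Then both codings are factors of one $q$-periodic word, and so
\begin{equation}\label{same}
d_N(x,y)\le q.
\end{equation}

\noindent\textbf{The liminf.} If $\kappa\le q$, then $D_{\lfloor N^-\rfloor}\lesssim q$. If $\kappa>q$, then $N^-=Q$. Some cell has length at least $1/\nu$, so in this case \eqref{same} holds at $N=\lfloor Q/(2\nu)\rfloor$ with probability at least $(2\nu)^{-2}$. Apply Fatou's lemma along a subsequence realizing $\liminf_m\log q/\log N^-$. This gives the required bound on a set of positive measure, and hence almost everywhere.

\medskip\noindent\textbf{The limsup.} Put $\gamma_m=\log Q/\log N^+\ge1/2$. We have $\phi\le\gamma_m$ on $[\max\{q^2,Q\},Q^2]$, because either $N^-=Q$, or $K=q$ and $\phi\le1/2$ on $[q^2,N^-]$. It remains to consider $q^2\le N<Q$.

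If $r>m^{-2}$, then $N^+\le m^2qQ$, and
\[
\phi(N)\le1-\frac{\log q}{\log Q}\le\frac{\log Q}{\log(qQ)}\le\gamma_m+o(1).
\]
Suppose $r\le m^{-2}$. Almost surely $\|qx\|,\|qy\|>2m^{-2}$ for all large $m$. For $N\le Q/m^2$, both phases then stay farther than $r$ from $\Z$, and \eqref{same} gives $d_N(x,y)\le\sqrt N$. For $Q/m^2<N<Q$, we have $d_N(x,y)\le D_Q\lesssim Q^{\gamma_m}\le m^2N^{\gamma_m}$. This completes the proof of Theorem~\ref{thm:exp}. \qed

\section{The variational principle and exceptional intervals}\label{sec:thresholds}

Put $a=\log Q/\log q$ and $b=\log\kappa/\log q$, so that $0\le b\le a-1$.

\begin{proof}[Proof of Theorem~\ref{thm:var}]
The two ratios in the formula for $\Gs$ are $\max\{1/2,b/(1+b)\}$ and $a/(2a-b)$. The second is at least $1/2$.

(a) The inequality $b/(1+b)\le a/(2a-b)$ is equivalent to $a(b-1)\le b^2$. It holds for $a\le4$, since $(b-2)^2\ge0$. If $\rho\le4$, then $a\le4+o(1)$, and the inequality holds up to $o(1)$. Hence $\Gs=\GsL$.

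(b) Let $\mathcal M$ be the infinite set of $m\ge2$ with $Q\ge100q^2$. For $m\in\mathcal M$, let
\[
E_m=\bigl\{\beta\in(0,1):q\beta\bmod1\in[q/\sqrt Q,\,2q/\sqrt Q]\bigr\}.
\]
This set consists of closed intervals of length $Q^{-1/2}$, repeated with period $1/q$. If $m'>m$ is in $\mathcal M$, then $q_{m'}\ge Q$, so each of these intervals contains at least two intervals of $E_{m'}$. Thus $\bigcap_{m\in\mathcal M}E_m$ is uncountable.

For $\beta$ in this intersection, $\kappa\asymp\sqrt Q$ if $m\in\mathcal M$, and $\kappa\le Q/q\le10\sqrt Q$ for all other $m\ge2$. So $b\le a/2+o(1)$, with equality along $\mathcal M$. The limsup of $a$ along $\mathcal M$ is $\rho$. Theorem~\ref{thm:exp} now gives $\GsL=2/3$ and $\Gs=\rho/(\rho+2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exc}]
Suppose that $b=a-1-o(1)$. Then, up to $o(1)$,
\[
\frac{\log K}{\log(qK)}=\frac{\log K}{\log N^-}=\max\Bigl\{\frac12,1-\frac1a\Bigr\}\le\frac a{a+1}=\frac{\log Q}{\log N^+},
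\]
so Theorem~\ref{thm:exp} gives \eqref{BP}. By \eqref{kappa}, this applies whenever $r\ge q^{-o(1)}$. It applies to every $\beta$ if $Q\le q^{1+o(1)}q^*$.

If the last condition fails, there are $\eps>0$ and infinitely many $m$ with $Q\ge q^{1+\eps}q^*$. The $\beta$ that satisfy $\|q\beta\|<q/Q$ for infinitely many of these $m$ form a dense $G_\delta$ set. At such indices $\kappa\le2q^*\le q$, so $K=q$ and $N^-\ge q^{2+\eps}/2$. Hence $\Gi\le1/(2+\eps)$.
\end{proof}

\section{Edit exponents for toral rotations}\label{sec:tori}

The main step towards Theorem~\ref{thm:tori} is to show that a matching with $L$ edits brings the two orbits within about $L/N$ of each other. Consider two small patches on the boundary of the box. A cheap matching forces the orbit to visit thin zones next to the two patches about equally often. Lemma~\ref{lem:zones} finds a time window in which one zone is visited often and the other is not visited at all.

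\subsection{Notation and tools}

Write $x=(x_1,x')\in\T\times\T^{d-1}$, and similarly for vectors. Let $\|x\|=\max_i\|x_i\|$, and let $B(w,\zeta)$ be the closed ball in $\T^{d-1}$ for this distance. Put $b=\min_i\|\beta_i\|/10$. The \textbf{period} of a nonzero $k\in\Z^d$ is $\tau(k)=1/\|k\cdot\alpha\|$. Let
\[
\mathcal K_i(A,A')=\{k\in\Z^d\smallsetminus\{0\}:|k_i|\le A,\ |k_j|\le A'\text{ for }j\ne i\}.
\]
We use the following quantitative form of Kronecker's theorem.

\begin{fact}[{\cite[Chapter V, Theorem XVII]{cassels}}]\label{fact:kron}
There is $c_d>0$ with the following property. Let $\gamma\in\T^d$ and $T,\eps_1,\dots,\eps_d>0$. If
\[
\|k\cdot\gamma\|\le c_d\max\{T\|k\cdot\alpha\|,\eps_1|k_1|,\dots,\eps_d|k_d|\}\qquad\text{for all }k\in\Z^d,
\]
then some integer $|n|\le T$ satisfies $\|n\alpha_i-\gamma_i\|\le\eps_i$ for all $i$.
\end{fact}

Since $\omega<\infty$, the Erd\H{o}s--Tur\'an--Koksma inequality gives $\theta>0$ such that, for large $R$, every orbit segment of length $R$ has discrepancy at most $R^{-\theta}$ with respect to boxes. By the Koksma--Hlawka inequality, the average of a function over such a segment differs from its integral by at most $R^{-\theta}$ times its Hardy--Krause variation. See \cite[Chapter 2]{KN} for both results.

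For each $i$ and all integers $u,v\ge0$, fix a vector $k(i,u,v)$ of maximal period in $\mathcal K_i(2^u,2^v)$. By Borel--Cantelli, almost every $\beta$ admits $c_0>0$ such that:
\begin{enumerate}[label=(G\arabic*)]
\item $\|q\beta_i\|\ge c_0(\log2q)^{-2}$ for each $i$ and each convergent denominator $q$ of $\alpha_i$;
\item $\|k_j\beta_j\|\ge c_0(u+v+1)^{-3}$ whenever $k=k(i,u,v)$ and $k_j\ne0$.
\end{enumerate}
Fix such a $\beta$. Fix a small $\eps>0$ and put $M=N^\eps$. Throughout, $N$ is large in terms of $\alpha,\beta,\eps$, so a factor $M$ absorbs constants and powers of $\log N$. Exponents of $M$ never depend on $\eps$.

\subsection{Upper bound via approach and follow}

\begin{lemma}\label{lem:toriupper}
We have $D_N=O(\Psi(N))$. The limsup and liminf of $\log\Psi(N)/\log N$ are $\omega/(\omega+1)$ and $\hat\omega/(\hat\omega+1)$.
\end{lemma}
\begin{proof}
Given $H$, $x$ and $y$, Fact~\ref{fact:kron} gives $s=O(\Pi(H))$ with $\|x+s\alpha-y\|=O(1/H)$. After this shift, a mismatch requires some coordinate $y_i+n\alpha_i$ to be within $O(1/H)$ of $0$ or $\beta_i$. Let $q$ be the first convergent denominator of $\alpha_i$ exceeding $H$. The preceding convergent shows that $q\le\Pi(H)$. By Lemma~\ref{lem:spacing}, coordinate $i$ causes $O((N+q)/H)$ mismatches. So $D_N=O(\Pi(H)+N/H)$.

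The bounds $H^{\hat\omega-o(1)}\le\Pi(H)\le H^{\omega+o(1)}$ confine the limit points of $\log\Psi(N)/\log N$ to the interval between the stated values. Both values are attained, because monotonicity of $\Pi$ gives $\Pi(H)\le\Psi(N)\le3\Pi(H)$ at $N=\lceil H\Pi(H)\rceil$.
\end{proof}

\subsection{Two zones that are visited at different times}

\begin{lemma}\label{lem:zones}
Let $1/N\le\lambda\le M^{-5}$, $\zeta=M^{-12}$ and $z\in\T^d$. There exist $k\in\mathcal K_1(M^3/\lambda,M^9)$ of period $\tau\ge1/(M^2\lambda)$, an integer $|n_0|\le M^7\tau$, and points $(c,w),(\tilde c,\tilde w)\in\{0,\beta_1\}\times B(\beta'/2,2b)$ such that, with $h=\lfloor\tau/M^2\rfloor$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $z+n\alpha\in(c,c+\lambda)\times B(w,\zeta)$ for at least $M^{-12d}\lambda\tau$ integers $n$ with $|n-n_0|\le h$;
\item $z+n\alpha\notin[\tilde c,\tilde c+\lambda]\times B(\tilde w,2\zeta)$ whenever $|n-n_0|\le2h$.
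\end{enumerate}
\end{lemma}
\begin{proof}
Given $k$ and $v\in\T^d$, let $A(v)$ be the arc $k\cdot v+k_1[0,\lambda]\subset\T$. It suffices to choose the data so that $x=z+n_0\alpha$ and $\tilde v=(\tilde c,\tilde w)$ satisfy
\begin{equation}\label{goal}
x_1\in c+[\lambda/M^2,\lambda-\lambda/M^2],\qquad x'=w,\qquad \operatorname{dist}(k\cdot x,A(\tilde v))\ge\frac1{5M}.
\end{equation}
Indeed, $k$ maps the box in (b) into the $M^{-2}$-neighborhood of $A(\tilde v)$, and $k\cdot(z+n\alpha)$ moves by at most $2/M^2$ in $2h$ steps. This gives (b). For (a), cut $\T^d$ into at most $2^dM^2\lambda^{-1}\zeta^{1-d}$ boxes with first side shorter than $\lambda/M^2$ and other sides shorter than $\zeta$. One box contains $j\alpha$ for at least $M^{-12d}\lambda\tau$ integers $j\in[0,h]$. If $j_0$ is one of them, the times $n_0+j-j_0$ satisfy (a).

Suppose that $k\in\mathcal K_1(M^3/\lambda,M^9)$, and that either $k'\ne0$ or $|k_1|$ is a convergent denominator of $\alpha_1$. Then each $v\in\{0,\beta_1\}\times\T^{d-1}$ has a \textbf{companion} $\tilde v$ with $\|k\cdot(\tilde v-v)\|\ge1/M$. If $k_j\ne0$ for some $j\ge2$, add $1/(Mk_j)$ to coordinate $j$. Otherwise, exchange $0$ and $\beta_1$ in the first coordinate and use (G1).

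Say that a point is \textbf{reached in time $T$} if, for some $|n|\le T$, it differs from $z+n\alpha$ by at most $\lambda/M^2$ in the first coordinate and by at most $M^{-2}$ in the others. For $c\in\{0,\beta_1\}$, put
\[
F_c=(c+[2\lambda/M^2,\lambda-2\lambda/M^2])\times B(\beta'/2,b).
\]
Let $k^\circ$ have maximal period $\tau^\circ$ in $\mathcal K_1(1/(M^2\lambda),M^9)$. Dirichlet's theorem for $\alpha_1$ gives $\tau^\circ\ge1/(M^2\lambda)$.

\medskip\noindent\textbf{Case 1:} a point of some $F_c$ is reached in time $M^7\tau^\circ$, say by $x=z+n_0\alpha$. Take $k=k^\circ$. If $k'=0$, then $|k_1|$ is a convergent denominator of $\alpha_1$, by maximality and best approximation. So $v=(c,x')$ has a companion $\tilde v$. The arcs $A(v)$ and $A(\tilde v)$ have length at most $M^{-2}$, and $k\cdot x\in A(v)$. Thus \eqref{goal} holds.

\medskip\noindent\textbf{Case 2:} no point of $F_0\cup F_{\beta_1}$ is reached in time $M^7\tau^\circ$. Call a nonzero $(l_0,l)\in\Z\times\Z^d$ \textbf{slow} if
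\[
|l_1|\le M^3/\lambda,\qquad|l'|\le M^3,\qquad|l_0+l\cdot\alpha|\le1/(M^6\tau^\circ).
\]
Suppose two slow vectors were linearly independent. Dirichlet's theorem would give a nonzero integer combination $(l_0,l)$ of them, with coefficients at most $2M^5$, such that $|l_1|\le1/(M^2\lambda)$. It would satisfy $|l'|\le M^9$ and $|l_0+l\cdot\alpha|<1/\tau^\circ$, and hence $l\neq0$. This contradicts the choice of $k^\circ$.

Slow vectors do exist, since otherwise Fact~\ref{fact:kron} shows that every point is reached in time $M^7\tau^\circ$. Hence they are all multiples of one primitive slow vector $(k_0,k)$, and $\tau=\tau(k)\ge M^6\tau^\circ$. Fact~\ref{fact:kron} now has two consequences:
\begin{itemize}
\item every point $x$ with $k\cdot x=k\cdot z$ is reached in time $M^7\tau^\circ$;
\item every point of $\T^d$ is reached in time $M\tau$.
\end{itemize}
In both applications, the maximum in Fact~\ref{fact:kron} is at least $M$ for every integer vector at which the left side is nonzero.

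By the first consequence, the arcs $k\cdot F_0$ and $k\cdot F_{\beta_1}$ both miss $k\cdot z$. With $\ell=|k_1|\lambda$, each has length $\ell(1-4/M^2)+2b\sum_{j\ge2}|k_j|$. We deduce that
\[
\sum_{j\ge2}|k_j|\le\frac1{2b}\qquad\text{and}\qquad\ell\le1-\frac1{2M}.
\]
This is immediate if $k'\ne0$. If $k'=0$, then $\tau\ge M^4/\lambda>2|k_1|$, so $|k_1|$ is a convergent denominator by Legendre's criterion. By (G1) the two arcs are offset by at least $1/M$. As they do not cover $\T$, their length is at most $1-1/M$, and the bound on $\ell$ follows.

Let $\tilde v$ be the companion of $v=(0,\beta'/2)$. Some point of $A(v)$ is at distance at least $1/(4M)$ from $A(\tilde v)$. Indeed, any point will do if $\ell<1/(2M)$. Otherwise $A(v)\smallsetminus A(\tilde v)$ contains an arc of length $\min\{1/M,\ell,1-\ell\}\ge1/(2M)$, and we take its midpoint. So $k$ maps some point of $F_0$ to distance at least $1/(4M)-2/M^2$ from $A(\tilde v)$. This point is reached by some $x=z+n_0\alpha$ with $|n_0|\le M\tau$. Passing to $x$ changes the image under $k$ by $O(M^{-2})$. Thus \eqref{goal} holds with $c=0$ and $w=x'$.
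\end{proof}

\subsection{Cheap matchings force close orbits}

\begin{proposition}\label{prop:close}
There is $C=C(\alpha)>0$ with the following property. Let $1\le L\le N$, and suppose that
\begin{equation}\label{periods}
\tau(k)\le N/M^8\qquad\text{for all }k\in\textstyle\bigcup_i\mathcal K_i(M^3N/L,M^9).
\end{equation}
If $d_N(x,y)\le L$, then $\|y+s\alpha-x\|\le M^CL/N$ for some integer $|s|\le L$.
\end{proposition}
\begin{proof}
Fix an optimal matching, and put $R=\lceil M^{(25d+10)/\theta}\rceil$ and $R'=\lceil(M^6R)^{1/\theta}\rceil\ge R$. Call $n\in[0,N)$ \textbf{good} if $[n,n+R')$ is a clean subinterval of $[0,N)$, and \textbf{bad} otherwise. Let $\delta(n)=y+s(n)\alpha-x$ for good $n$, and $\delta(n)=0$ for bad $n$. Put
\[
x_n=x+n\alpha,\qquad e(n)=|s(n+1)-s(n)|+\mathbf 1_{\{n\text{ bad}\}}.
\]
Lemma~\ref{lem:clean}, applied to each residue class modulo $R'$, gives $\sum_ne(n)\le5R'L$. We may assume $5R'L\le N/4$, as otherwise the conclusion is trivial for suitable $C$.

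The set $\{z:f(z)\ne f(z+\delta)\}$ contains a box of volume at least $c_\beta\|\delta\|$, with $c_\beta>0$ depending only on $\beta$. For good $n$ and $\delta=\delta(n)$, an orbit segment of length $R'$ misses this set. The discrepancy bound gives
\begin{equation}\label{small}
\|\delta(n)\|\le1/(M^5R).
\end{equation}

\medskip\noindent\textbf{Claim.} If $\|\delta(n)\|\ge L/N$ and $2N/M\le n<N-2N/M$, then, for some integer $1\le T\le2N/M$,
\begin{equation}\label{maximal}
\|\delta(n)\|\le\frac{M^{25d+8}}{2T+1}\sum_{|j-n|\le T}\bigl(e(j)+R^{-\theta}\|\delta(j)\|\bigr).
\end{equation}

\smallskip
We regard small elements of $\T^d$ as real vectors. Permute coordinates so that $\lambda=\|\delta(n)\|=|\delta_1(n)|$. For $\|\delta\|\le b$, let $J_\delta=[-\delta_1,0)$ if $\delta_1\ge0$, and $J_\delta=[0,-\delta_1)$ otherwise. Apply Lemma~\ref{lem:zones} to the point $x_n+(\max\{\delta_1(n),0\},0)$. Its conclusions then describe the visits of the orbit of $x_n$ to the zones with first sides $c+J_{\delta(n)}$ and $\tilde c+J_{\delta(n)}$. Put $T=\lfloor2M^7\tau\rfloor$. By \eqref{periods} we have $T\le2N/M$, and by \eqref{small} we have $h\ge R$.

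Choose a smooth $\chi:\T^{d-1}\to[0,1]$ supported in $B(0,2\zeta)$, with all derivatives of order at most $d$ bounded by $1$, and with $\chi\ge M^{-13d}$ on $B(0,\zeta)$. Writing $\{\cdot\}$ for the fractional part, define
\begin{align*}
g(z)&=\{z_1-c\}\chi(z'-w)-\{z_1-\tilde c\}\chi(z'-\tilde w),\\
V_\delta(z)&=\operatorname{sgn}(\delta_1)\bigl(\mathbf 1_{J_\delta}(z_1-c)\chi(z'-w)-\mathbf 1_{J_\delta}(z_1-\tilde c)\chi(z'-\tilde w)\bigr).
\end{align*}
We have $\{t+\delta_1\}-\{t\}=\delta_1-\operatorname{sgn}(\delta_1)\mathbf 1_{J_\delta}(t)$ on $\T$. Hence $g(z+\delta)-g(z)+V_\delta(z)$ is the sum of
\[
\delta_1\bigl(\chi(z'-w)-\chi(z'-\tilde w)\bigr),\qquad\{z_1+\delta_1-c\}\bigl(\chi(z'+\delta'-w)-\chi(z'-w)\bigr),
\]
and the negative of the analogue of the second term for $(\tilde c,\tilde w)$. Each of these three functions has integral zero and Hardy--Krause variation $O(\|\delta\|)$. Write $\bar g(z)=R^{-1}\sum_{i=0}^{R-1}g(z+i\alpha)$, and define $\bar V_\delta$ in the same way. The Koksma--Hlawka inequality gives
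\begin{equation}\label{flux}
\bar g(z+\delta)-\bar g(z)=-\bar V_\delta(z)+O(R^{-\theta}\|\delta\|).
\end{equation}

If $V_\delta(z)\ne0$, then $z'$ and $z'+\delta'$ both lie in $\prod_{i\ge2}(0,\beta_i)$, while exactly one of $z_1$ and $z_1+\delta_1$ lies in $[0,\beta_1)$. So $f(z)\ne f(z+\delta)$. It follows that
\begin{equation}\label{noflux}
\bar V_{\delta(j)}(x_j)=0\qquad\text{for every good }j.
\end{equation}

Let $W=n+n_0+[-h-R,h]\subset[n-T,n+T]$, and let $E=\sum_{|j-n|\le T}e(j)$. The integers $j+s(j)$, for good $j\in W$, are distinct. There are at least $|W|-E$ of them, and they lie within $E$ of the interval $W+s(n)$. So this set of integers differs from $W+s(n)$ in at most $5E$ elements. Summing $\bar g(y+i\alpha)$ over $i$ in each of the two sets, we get
\[
\sum_{j\in W}\bigl(\bar g(x_j+\delta(n))-\bar g(x_j)\bigr)=\sum_{j\in W\text{ good}}\bigl(\bar g(x_j+\delta(j))-\bar g(x_j)\bigr)+O(E).
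\]
Apply \eqref{flux} on both sides, and use \eqref{noflux} and $|W|\le\tau$. This gives
\[
\Bigl|\sum_{j\in W}\bar V_{\delta(n)}(x_j)\Bigr|=O\Bigl(E+R^{-\theta}\sum_{j\in W}\|\delta(j)\|+R^{-\theta}\lambda\tau\Bigr).
\]
By Lemma~\ref{lem:zones}(b), the second zone contributes nothing to the left side. Each visit in Lemma~\ref{lem:zones}(a) is counted in $R$ of the averages, so the left side is at least $M^{-25d}\lambda\tau$. By the choice of $R$, the term $R^{-\theta}\lambda\tau$ can be absorbed. Since $2T+1\le5M^7\tau$, the claim follows.

\medskip\noindent\textbf{Iterating the claim.} Let $I_i=[2iN/M,N-2iN/M)\cap\Z$ and $S_i=\sum_{n\in I_i}\|\delta(n)\|$. For $n\in I_{i+1}$, the window in \eqref{maximal} lies in $I_i$. By the weak-type Hardy--Littlewood maximal inequality on $\Z$, for every $\lambda\ge L/N$,
\[
\lambda\,\#\{n\in I_{i+1}:\|\delta(n)\|\ge\lambda\}=O\bigl(M^{25d+8}(R'L+R^{-\theta}S_i)\bigr).
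\]
Summing over the $O(\log N)$ relevant values $\lambda=2^jL/N$ gives
\[
S_{i+1}\le L+M^{25d+9}R'L+\tfrac12S_i.
\]
Take $i=\lceil\log_2N\rceil$. Since $S_0\le N$, we obtain $S_i=O(M^{25d+9}R'L)$. The interval $I_i$ has at least $N/2$ elements, and at least $N/4$ of them are good. One of these has $\|\delta(n)\|\le4S_i/N$, and $s=s(n)$ is the required shift.
\end{proof}

\begin{corollary}\label{cor:prob}
If $1\le L\le\Psi(N)/M^{C+2}$ and \eqref{periods} holds, then $\mathbb P(d_N(x,y)\le L)\le2(d+1)/M$.
\end{corollary}
\begin{proof}
Since $\Psi(N)=O(N)$, the integer $H=\lfloor N/(M^{C+1}L)\rfloor$ is positive, and $N/H\le\Psi(N)/2$. So $\Pi(H)\ge\Psi(N)/2\ge ML$. Choose $0<|k|\le H$ of period $\Pi(H)$. If $d_N(x,y)\le L$, Proposition~\ref{prop:close} gives
\[
\|k\cdot(y-x)\|\le L/\Pi(H)+dHM^CL/N\le(d+1)/M.
\]
Finally, $k\cdot(y-x)$ is uniform on $\T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tori}}

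\noindent\textbf{The diameter.} Put $L=M^{9d+9}D_N$, and suppose that $L\le\Psi(N)/M^{C+2}$. Every pair has $d_N(x,y)\le L$, so \eqref{periods} must fail for some $i$, by Corollary~\ref{cor:prob}. Round $M^3N/L$ and $M^9$ up to powers $2^u$ and $2^v$, and let $k=k(i,u,v)$. Then $\tau(k)>N/M^8$, and (G2) gives
\[
|\hat f(k)|=\prod_{k_j\ne0}\frac{|\sin\pi k_j\beta_j|}{\pi|k_j|}\prod_{k_j=0}\beta_j\ge M^{-9d}\frac LN.
\]
Let $N'=\lfloor N/(2M^8)\rfloor$. The numbers of ones in two codings of length $N'$ differ by at most $D_N$. Taking the $k$th Fourier coefficient of $x\mapsto\sum_{n<N'}f(x+n\alpha)$, we obtain
\[
D_N\ge|\hat f(k)|\,\Bigl|\sum_{0\le n<N'}e^{2\pi ink\cdot\alpha}\Bigr|\ge\frac2\pi N'|\hat f(k)|\ge\frac M4D_N,
\]
which is impossible. Hence $D_N\ge\Psi(N)/M^{C+9d+11}$. As $\eps$ is arbitrary, Lemma~\ref{lem:toriupper} gives $D_N=N^{o(1)}\Psi(N)$, the values of $\Gs$ and $\Gi$, and the upper bounds on $\GsL$ and $\GiL$.

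\medskip\noindent\textbf{Typical orbits.} Let $\gamma\in(0,1)$ satisfy $\omega(1-\gamma)<1$, and let $N$ satisfy $\Psi(N)\ge N^\gamma/M$. Put $L=N^\gamma/M^{C+3}$. The vectors in \eqref{periods} have $|k|\le M^{C+9}N^{1-\gamma}$, so their periods are at most $N^{\omega(1-\gamma)+O(\eps)}$. Thus \eqref{periods} holds when $\eps$ is small, and Corollary~\ref{cor:prob} gives
\[
\mathbb P\bigl(d_N(x,y)\le N^{\gamma-(C+3)\eps}\bigr)=O(N^{-\eps}).
\]
For $\gamma=\omega/(\omega+1)$, this applies to infinitely many $N$, and Fatou's lemma gives $\GsL\ge\gamma-(C+3)\eps$. If $\omega<\hat\omega+1$, it also applies with $\gamma=\hat\omega/(\hat\omega+1)$ to all large $N$. Borel--Cantelli along powers of $2$ and monotonicity of $d_N$ then give $\GiL\ge\gamma-(C+3)\eps$. Let $\eps\downarrow0$. \qed

\section{Open problems}\label{sec:open}

\noindent\textbf{The remaining toral exponents.} Theorem~\ref{thm:tori} does not determine $\GiL$ when $\omega\ge\hat\omega+1$. On the circle, this is the range in which $\GiL=1/\rho$. Is $\GiL$ a function of $\omega$ and $\hat\omega$ for almost every box? Our lower bound also uses a power saving in discrepancy, and so leaves the case $\omega=\infty$ open.

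\medskip\noindent\textbf{Every box.} Is there an analogue of $\kappa_m$ that gives the order of $D_N$ for every box in $\T^d$? Proposition~\ref{prop:close} uses only the coordinatewise condition (G1), while (G2) is needed only to rule out very long periods.

\end{document}
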